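\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Permitted colorings and flip distances in cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diameter of the flip graph of triangulations of the cyclic polytope $C(n,2m)$ has been known only up to a factor of two for $m\geq2$. We show that it equals $2\binom{n-m-1}{m}\bigl(1-\Theta(m/n)\bigr)$, with absolute implied constants. This extends the theorem of Sleator, Tarjan, and Thurston to all even dimensions in asymptotic form and gives an asymptotic answer to a question of Rambau and Reiner. The proof stacks a permitted coloring obtained from a solution of the pentagon equation. The same coloring yields, in each odd dimension, polytopes whose smallest triangulations are asymptotically as large as the upper bound theorem allows.
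\end{abstract}

\maketitle

\section{Introduction}

Triangulations of the cyclic polytope $C(n,d)$ and the flips between them were organized into the higher Stasheff--Tamari orders by Kapranov and Voevodsky~\cite{KV} and by Edelman and Reiner~\cite{ER}. Rambau~\cite{Ram} proved that the flip graph is connected. For $d=2$ it is the graph of the associahedron. Sleator, Tarjan, and Thurston~\cite{STT} used hyperbolic volume to show that its diameter is $2n-10$ for large $n$, and Pournin~\cite{Pou} proved this combinatorially for all $n>12$. See also \cite{Deh}, and \cite{Dor} for the complexity of computing distances.

In odd dimensions the order is graded and the diameter is known. In dimension $d=2m$, the bounds recorded in \cite[Section~6.1]{DLRS} and \cite{RR} are
\[
\binom{n-m-2}{m}\;\leq\;\diam(n,2m)\;\leq\;2\binom{n-m-2}{m},
\]
and Rambau and Reiner~\cite{RR} ask for the diameter in even dimensions $d\geq4$. We are not aware of any later improvement of the leading constant of either bound for $m\geq2$.

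Flips also underlie the polygon equations of Dimakis and M\"uller-Hoissen~\cite{DMH}. Mihalache and Mochida~\cite{MM} studied solutions of these equations through the permitted colorings of a simplex and the cochains defined on them. They compared neighboring equations by stacking: two faces of a simplex receive the same color, their terms cancel in the boundary, and a chain map of degree $-2$ results. They do not consider distances.

\medskip

Our goal is a lower bound for flip distances. We start from the dilogarithm, regarded as a cochain for a solution of the pentagon equation, and adjust it to a coloring of the triangles on a lattice cylinder. An operation with a similar cancellation, which we also call stacking, carries this coloring to dimension $2m$ without increasing its coboundary:
\[
\text{pentagon solution}\;\rightsquigarrow\;
\text{coloring $\varphi$ of triangles}\;\rightsquigarrow\;
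\text{coloring $\St\varphi$ of $2m$-simplices}.
\]
Let $F=\binom{n-m-1}{m}$, the number of simplices in any triangulation of $C(n,2m)$. Theorem~\ref{thm:diam} gives an absolute constant $C$ such that
\[
2F\Bigl(1-\frac{Cm}{n}\Bigr)\;\leq\;\diam(n,2m)\;\leq\;2F\Bigl(1-\frac{2m+1}{n}\Bigr)
\]
for all $m\geq1$ and $n\geq2m+2$. The factor of two is thus removed whenever $n/m\to\infty$, and for fixed $m$ the diameter is $(2+O(1/n))\,n^m/m!$. We determine the leading term and the order of the deficit from $2F$. We do not determine the exact diameter.

The same coloring gives the analog of the result of \cite{STT} on $3$-polytopes that need many tetrahedra. Every $(2m+1)$-polytope with at most $n$ vertices has a triangulation with at most $2F$ simplices, and the cyclic polytope needs only about half as many when $n/m$ is large. Theorem~\ref{thm:poly} produces polytopes that need $2F(1-Cm/n)$.

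\medskip

Several ingredients come from the planar theory. The use of volume, and the averaging argument for the upper bound, are from \cite{STT}. Replacing volume by a general weight on triangles, built from flows, is an idea of Mathieu and Thurston~\cite{MT}, pursued in \cite{DEW}. Pairs of almost parallel zigzags appear in \cite{Deh,Pou}. For $m=1$ our results are weaker than the known ones.

\medskip

The paper is arranged as follows. Section~\ref{sec:def} defines flip graphs and permitted colorings. Section~\ref{sec:tri} describes the triangulations we use and proves the upper bound. Section~\ref{sec:stack} introduces stacking, and Section~\ref{sec:ex} gives two examples of colorings of triangles. In Section~\ref{sec:cyl} we transfer the second example to a cylinder. The two main theorems are proved in Section~\ref{sec:main}.

\section{Definition of flip graphs and permitted colorings}\label{sec:def}

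\subsection{Notation}

We fix integers $m\geq1$ and $n\geq2m+2$. A $d$-simplex of a totally ordered set $V$ is a subset $\sigma=[v_0,\ldots,v_d]$ with $v_0<\cdots<v_d$. Its face $\partial_i\sigma$ omits $v_i$, and is called positive if $i$ is even and negative if $i$ is odd. We identify a real function $c$ on $d$-simplices with its alternating extension to $V^{d+1}$, and put
\[
\delta c(\rho)\coloneqq\sum_{i=0}^{d+1}(-1)^ic(\partial_i\rho).
\]

A \textbf{pair} is a set of two consecutive elements of $V$. Let $\pi_k(N)$ be the number of ways to choose $k$ disjoint pairs among $N\geq0$ consecutive elements. It equals $\binom{N-k}{k}$ for $N\geq2k$, vanishes otherwise, and is nondecreasing in $N$. Sorting by the position of the last pair gives
\begin{equation}\label{eq:sum}
\sum_{N=0}^{L}\pi_{k-1}(N)=\pi_k(L+2)\qquad(k\geq1).
\end{equation}
We set
\begin{equation}\label{eq:FB}
F\coloneqq\pi_m(n-1),\qquad B\coloneqq\pi_{m-1}(n-3),\qquad\text{so that}\qquad
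\frac BF=\frac{m}{n-m-1}\leq\frac{2m}{n}.
\end{equation}

\subsection{Flip graphs}

The cyclic polytope $C(n,2m)$ is the convex hull of the points $(t,t^2,\ldots,t^{2m})$ for $t\in V=\{1,\ldots,n\}$. Its triangulations use only these points, and we regard them as sets of $2m$-simplices of $V$. We recall three standard facts~\cite[Section~6.1]{DLRS}.

First, the hyperplane through a set $\tau$ of $2m$ vertices is the zero set of $\prod_{v\in\tau}(t-v)$. Two further vertices therefore lie on the same side of it exactly when the numbers of elements of $\tau$ below them have the same parity. Second, the convex hull of a $(2m+1)$-simplex $\rho$ of $V$ has two triangulations, formed by its positive faces and by its negative faces. Third, since the dimension is even, a cyclic shift of $V$ preserves the set of triangulations and the flips defined below.

\begin{defi}
If a triangulation $\cT$ contains one of the two triangulations of some $\rho$, replacing it by the other is a \textbf{flip}. We write $\dist(\cT,\cT')$ for the least number of flips leading from $\cT$ to $\cT'$, and $\diam(n,2m)$ for the maximum of this distance.
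\end{defi}

\subsection{Permitted colorings}

In \cite[Definition~2.1]{MM}, a subset of $X^{\times(d+2)}$ specifies which colors the faces of a $(d+1)$-simplex may carry. We take $X=\R$ and the subset defined by $\lvert\sum_i(-1)^ix_i\rvert\leq1$.

\begin{defi}
A \textbf{permitted $d$-coloring} of $V$ is a real function $c$ on the $d$-simplices of $V$ such that $\lvert\delta c(\rho)\rvert\leq1$ for every $(d+1)$-simplex $\rho$.
\end{defi}

In terms of the alternating extension, this condition does not depend on the order of $V$, and it passes to subsets. We extend $c$ linearly to chains, and regard a triangulation as the sum of its simplices.

\begin{lem}\label{lem:lower}
Let $c$ be a permitted $2m$-coloring of $V$. Then $\lvert c(\partial y)\rvert\leq\lVert y\rVert_1$ for every real $(2m+1)$-chain $y$. In particular, $\dist(\cT,\cT')\geq c(\cT)-c(\cT')$.
\end{lem}

\begin{proof}
We have $c(\partial y)=\delta c(y)$, and a flip changes the chain $\cT$ by $\pm\partial\rho$.
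\end{proof}

\section{Structure of triangulations}\label{sec:tri}

\subsection{Nested orders}

\begin{defi}
An enumeration $w_1\prec\cdots\prec w_n$ of the ordered set $V$ is \textbf{nested} if each $W_j\coloneqq\{w_1,\ldots,w_j\}$ is an interval of $V$. For $j\geq3$, let $\Delta_j$ be the triangle formed by $w_j$ and the two endpoints of $W_{j-1}$. The remaining $j-3$ elements of $W_{j-1}$ form its \textbf{interior}.
\end{defi}

\begin{prop}\label{prop:placing}
For a nested order $\prec$, the simplices $\Delta_j\cup P$, where $3\leq j\leq n$ and $P$ is a union of $m-1$ disjoint pairs in the interior of $W_{j-1}$, form a triangulation $\cT_\prec$ of $C(n,2m)$. It has $F$ simplices, of which at most $B$ belong to any one $j$.
\end{prop}

\begin{proof}
The first simplex on the list is $W_{2m+1}$. For $j>2m+1$, a triangulation of the convex hull of $W_{j-1}$ extends to $W_j$ by joining $w_j$ to the facets visible from it. Let $\tau\subset W_{j-1}$ have $2m$ elements. The polynomial $\prod_{v\in\tau}(t-v)$ is positive at $w_j$, so $\tau$ is a visible facet exactly when this polynomial is negative on $W_{j-1}\setminus\tau$. This means that $\tau$ consists of the two endpoints and $m-1$ disjoint pairs in the interior. Step $j$ thus contributes $\pi_{m-1}(j-3)\leq B$ simplices, and the total is $F$ by \eqref{eq:sum}.
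\end{proof}

\subsection{Distance to a fan}

The \textbf{fan} at a vertex $v$ is the unique triangulation all of whose simplices contain $v$. The next proposition is essentially contained in \cite{Ram}. We prove it with the alternating lexicographical order used in \cite[Section~4.1]{MM}: $\sigma'<_{\mathrm{alt}}\sigma$ if, at the first position $r\geq0$ where they differ, the entry of $\sigma'$ is smaller for even $r$ and larger for odd $r$.

\begin{prop}\label{prop:fan}
The distance from $\cT$ to the fan at $v$ is at most the number of simplices of $\cT$ that avoid $v$.
\end{prop}

\begin{proof}
By cyclic symmetry we may take $v=1$. Suppose that $\cT$ is not the fan, and let $\sigma=[x_0,\ldots,x_{2m}]$ be its $<_{\mathrm{alt}}$-smallest simplex avoiding $1$.

For odd $i$, the hyperplane through $\partial_i\sigma$ separates $x_i$ from $1$. Hence $\cT$ contains a second simplex $\sigma'=\partial_i\sigma\cup\{y\}$, and $y$ occupies an even position $j$ in it. If $j<i$, the first difference between $\sigma'$ and $\sigma$ is $y<x_j$ at the even position $j$. If $j>i$, it is $x_{i+1}>x_i$ at the odd position $i$. In both cases $\sigma'<_{\mathrm{alt}}\sigma$, so $y=1$.

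It follows that $\cT$ contains all positive faces of $[1,x_0,\ldots,x_{2m}]$. The corresponding flip removes $\sigma$ and creates only simplices containing $1$. Induction completes the proof.
\end{proof}

\begin{cor}\label{cor:upper}
Every triangulation of $C(n,2m)$ has $F$ simplices, and
\[
\diam(n,2m)\leq2F\Bigl(1-\frac{2m+1}{n}\Bigr).
\]
\end{cor}

\begin{proof}
A flip exchanges $m+1$ simplices for $m+1$ others, so the first claim follows from Propositions~\ref{prop:placing} and~\ref{prop:fan}. Each of the $2F$ simplices of $\cT$ and $\cT'$ avoids $n-2m-1$ vertices. Join $\cT$ to $\cT'$ through the fan at $v$, and average over $v$.
\end{proof}

\section{Stacking colorings}\label{sec:stack}

\begin{defi}
Let $\prec$ be a nested order on $V$, and let $\varphi$ be a function on the triangles of $V$. For a $2m$-simplex $\sigma$, put
\[
\St\varphi(\sigma)\coloneqq\varphi(\text{the three $\prec$-last vertices of $\sigma$}),
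\]
where the three vertices are listed increasingly in the original order $<$.
\end{defi}

\begin{prop}\label{prop:stack}
Let $\rho$ be a $(2m+1)$-simplex, and let $\rho'$ consist of its four $\prec$-last vertices. Then $\delta(\St\varphi)(\rho)=\delta\varphi(\rho')$. Hence $\St\varphi$ is permitted whenever $\varphi$ is.
\end{prop}

\begin{proof}
Write $\rho=[x_0,\ldots,x_{2m+1}]$. Since $\prec$ is nested, the $2m-1$ vertices of $\rho$ that come first in $\prec$ form a block $x_s,\ldots,x_{s+2m-2}$. Let $z$ be the $\prec$-last vertex of this block. Then $\rho'$ consists of $z$ and the three vertices outside the block, and $z$ has position $s$ in $\rho'$.

The faces of $\rho$ that omit a vertex of the block all have color $\varphi(\rho'\setminus\{z\})$. They are odd in number and their signs alternate, so together they contribute $(-1)^s\varphi(\rho'\setminus\{z\})$. A face that omits a vertex $x_i$ outside the block contributes $(-1)^i\varphi(\rho'\setminus\{x_i\})$, and the position of $x_i$ in $\rho'$ is $i$ or $i-(2m-2)$. These are the four terms of $\delta\varphi(\rho')$.
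\end{proof}

\begin{rem}
When $\prec$ is the original order, consecutive faces starting from $\partial_0$ and $\partial_1$ cancel, as they do for the stacked solutions of \cite[Section~6.3]{MM}. In that case $\St\varphi$ is also the Alexander--Whitney product of the constant $(2m-2)$-cochain $1$ with $\varphi$. For the flip graph we need an order that grows in both directions.
\end{rem}

\section{Examples}\label{sec:ex}

Let $\zeta=e^{\pi i/3}$, and let $D$ be the Bloch--Wigner dilogarithm. For distinct $x,y,z\in\C$, set
\[
\vol(x,y,z)\coloneqq\frac{1}{D(\zeta)}\,D\Bigl(\frac{z-x}{y-x}\Bigr).
\]
We use the following classical facts~\cite{Zag}. The function $D$ is continuous on $\C$, with $D(0)=0$, $\lvert D\rvert\leq D(\zeta)$, and $D(\zeta^2)=\frac23D(\zeta)$. The function $\vol$ is alternating. By the five-term relation, $D(\zeta)\,\delta\vol$ at four distinct points is, up to sign, the value of $D$ at their cross-ratio.

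\begin{ex}[The pentagon equation]\label{ex:pentagon}
Given distinct complex numbers $x_0,x_1,\ldots$, color the triangle $[i,j,k]$ by its shape $(x_k-x_i)/(x_j-x_i)$. The colors of the negative faces of a tetrahedron determine those of the positive faces through
\[
T(p,q)=\Bigl(\frac{pq-1}{q-1},\,pq\Bigr),
\]
a birational solution of the pentagon equation. In the language of \cite{MM}, $D/D(\zeta)$ is a $2$-cochain for $T$ whose coboundary is bounded by $1$. Thus $\vol$ is a permitted $2$-coloring of $\C$. It is invariant under the maps $x\mapsto\alpha x+\beta$ with $\alpha\neq0$, and equals $1$ on counterclockwise equilateral triangles.
\end{ex}

\begin{ex}[The triangular lattice]\label{ex:lattice}
Let $\Lambda=\Z+\Z\zeta$. An \textbf{edge} is a set of two points of $\Lambda$ at distance $1$, and a \textbf{unit triangle} is a triple all of whose sides are edges. Let $\chi$ equal $1$ on counterclockwise unit triangles, $-1$ on clockwise ones, and $0$ on all other triples. Then
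\[
\psi\coloneqq\tfrac34\vol+\tfrac14\chi
\]
satisfies $\lvert\psi\rvert\leq1$, agrees with $\chi$ on unit triangles, and is a permitted $2$-coloring of $\Lambda$.

Indeed, on four points containing at most one unit triangle we have $\lvert\delta\psi\rvert\leq\frac34+\frac14$. Four points containing two unit triangles form a rhombus. List them counterclockwise as $x,y,z,w$, with short diagonal $xz$. The other two faces are isosceles with an angle $2\pi/3$, so
\[
\delta\psi(x,y,z,w)=\psi(y,z,w)-\psi(x,z,w)+\psi(x,y,w)-\psi(x,y,z)=\tfrac12-1+\tfrac12-1=-1.
\]
On four points containing no unit triangle we even have $\lvert\delta\psi\rvert\leq\frac34$. The next section makes use of this margin.
\end{ex}

\section{A permitted coloring of the cylinder}\label{sec:cyl}

For a large integer $K$, put
\[
\varpi\coloneqq K-2\zeta,\qquad Y\coloneqq\Lambda/\varpi\Z,\qquad E(\xi)\coloneqq\exp(2\pi i\xi/\varpi).
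\]
The map $E$ embeds $Y$ in $\C$. Edges and oriented unit triangles of $Y$ are the images of those of $\Lambda$. We will use two elementary estimates. As $K\to\infty$,
\begin{equation}\label{eq:limit}
\frac{\varpi}{2\pi i}\bigl(E(\xi)-1\bigr)\longrightarrow\xi\qquad\text{for each $\xi\in\Lambda$}.
\end{equation}
Also, since $\lvert\log(1+h)\rvert\leq2\lvert h\rvert$ for $\lvert h\rvert\leq\frac12$,
\begin{equation}\label{eq:exp}
\lvert e^s-1\rvert\geq\tfrac12\min\Bigl\{1,\ \min_{k\in\Z}\lvert s-2\pi ik\rvert\Bigr\}\qquad(s\in\C).
\end{equation}

\begin{prop}\label{prop:cylinder}
For all sufficiently large $K$, there is a permitted $2$-coloring $\varphi$ of $Y$ such that $\lvert\varphi\rvert\leq1$ and $\varphi=1$ on all counterclockwise unit triangles.
\end{prop}

We need one preparation. Fix an integer $R\geq8$ so large that
\begin{equation}\label{eq:R}
\lvert\vol(p,p',p'')\rvert\leq\tfrac1{24}\qquad\text{whenever}\qquad\lvert p''-p'\rvert\leq\tfrac8R\,\lvert p-p'\rvert.
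\end{equation}
Let $\Pi$ be the parallelogram $\{\,k+l\zeta\mid k,l\in\R,\ \lvert l\rvert\leq R,\ \lvert k+l\rvert\leq R\,\}$. Its boundary has distance $\sqrt3R/2\geq R/2+1$ from $0$. We call $k$ the first coordinate of $k+l\zeta$.

\begin{lem}\label{lem:retraction}
There is a map $r\colon\Lambda\to\Lambda\cap\Pi$ with the following properties.
\begin{enumerate}
\item It fixes the points in $\Pi$ and sends all other points to $\partial\Pi$.
\item It sends an edge to an edge or a point. The image is a point unless both endpoints have first coordinate in $[-2R,2R]$.
\item It identifies two vertices of each unit triangle not contained in $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lvert k\rvert\leq2R$, the point $k+l\zeta$ lies in $\Pi$ exactly when $\alpha(k)\leq l\leq\beta(k)$, where $\alpha(k)=\max(-R,-R-k)$ and $\beta(k)=\min(R,R-k)$. Define $r$ by first replacing $k$ with the nearest integer in $[-2R,2R]$, and then replacing $l$ with the median of $\alpha(k)$, $l$, and $\beta(k)$. Property (1) is clear. The second half of (2) holds because $\alpha=\beta$ at $k=\pm2R$.

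Edges have directions $\zeta$, $1$, and $1-\zeta$. Those of direction $\zeta$ are fixed if they lie in $\Pi$ and are collapsed otherwise. Along an edge of direction $1$ or $1-\zeta$ with first coordinates in $[-2R,2R]$, each of $\alpha$, $l$, $\beta$ drops by $0$ or $1$, and hence so does their median. This proves (2).

A unit triangle has one side of direction $\zeta$. The values of $l$ and of $k+l$ at the third vertex also occur at the endpoints of this side. If the triangle is not contained in $\Pi$, then neither is this side, and $r$ collapses it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cylinder}]
Let $K>4R$. For $x\in Y$ and an oriented edge $(y,z)$ of $Y$, choose a lift $\tilde x\in\Lambda$ and set
\[
f_x(y,z)\coloneqq\sum_{(\tilde y,\tilde z)}\psi\bigl(0,\,r(\tilde y-\tilde x),\,r(\tilde z-\tilde x)\bigr),
\]
where the sum runs over the edges of $\Lambda$ lifting $(y,z)$. The first coordinates of two lifts differ by a multiple of $K$, so at most one term is nonzero by Lemma~\ref{lem:retraction}(2). If some lift lies in $\tilde x+\Pi$, then $f_x(y,z)=\psi(\tilde x,\tilde y,\tilde z)$ for that lift.

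Define an alternating function on triples of distinct points of $Y$ by
\[
\varphi(x,y,z)\coloneqq
\begin{cases}
f_x(y,z)&\text{if $\{y,z\}$ is an edge},\\
\frac34\vol(Ex,Ey,Ez)&\text{if the triple contains no edge}.
\end{cases}
\]
A triple containing two or more edges lifts to a triple of diameter at most $2$ in $\Lambda$, and each applicable formula gives the value of $\psi$ on this lift. So $\varphi$ is well defined. It satisfies $\lvert\varphi\rvert\leq1$ and equals $1$ on counterclockwise unit triangles.

We claim that, for large $K$, every triple other than a unit triangle satisfies
\begin{equation}\label{eq:close}
\bigl\lvert\varphi(x,y,z)-\tfrac34\vol(Ex,Ey,Ez)\bigr\rvert\leq\tfrac1{16}.
\end{equation}
We may assume that $\{y,z\}$ is an edge. Translations of $Y$ become multiplications under $E$, so we may also assume that $\tilde x=0$.

Suppose first that the edge has a lift in $\Pi$. Then $\varphi(x,y,z)=\frac34\vol(0,\tilde y,\tilde z)$. There are finitely many such lifts, independently of $K$, and \eqref{eq:close} follows from \eqref{eq:limit} and the continuity of $D$.

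Suppose next that no lift lies in $\Pi$. Then $r$ sends each lift to a point or to an edge that meets $\partial\Pi$, and \eqref{eq:R} gives $\lvert\varphi(x,y,z)\rvert\leq\frac34\cdot\frac1{24}$. Moreover, every lift of $y$ has modulus at least $R/2$. Since $\lvert\varpi\rvert\geq K-1\geq\pi R$, the estimate \eqref{eq:exp} and the bound $\lvert e^s-1\rvert\leq2\lvert s\rvert$ for $\lvert s\rvert\leq1$ give
\[
\Bigl\lvert\frac{Ex}{Ey}-1\Bigr\rvert\geq\frac{\pi R}{2\lvert\varpi\rvert},\qquad
\Bigl\lvert\frac{Ez}{Ey}-1\Bigr\rvert\leq\frac{4\pi}{\lvert\varpi\rvert}.
\]
Hence $\lvert\vol(Ex,Ey,Ez)\rvert\leq\frac1{24}$ by \eqref{eq:R}, and \eqref{eq:close} follows.

Now consider four distinct points of $Y$. If they contain no unit triangle, then Example~\ref{ex:pentagon} and \eqref{eq:close} give $\lvert\delta\varphi\rvert\leq\frac34+\frac4{16}=1$. Otherwise, write them as $x,y,z,w$ with $(y,z,w)$ a unit triangle. Then
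\[
\delta\varphi(x,y,z,w)=\varphi(y,z,w)-\bigl(f_x(y,z)+f_x(z,w)+f_x(w,y)\bigr).
\]
If the triangle has a lift in $\tilde x+\Pi$, this is a value of $\delta\psi$, which is at most $1$ in modulus by Example~\ref{ex:lattice}. If it has no such lift, then each lift contributes $0$ to the bracket by Lemma~\ref{lem:retraction}(3), and $\lvert\delta\varphi\rvert=1$.
\end{proof}

For the application to polytopes we also record that the unit triangles are Delaunay.

\begin{lem}\label{lem:delaunay}
For all sufficiently large $K$, the map $E$ preserves the orientation of each unit triangle $\Delta$ of $Y$, and the closed circumdisc of $E(\Delta)$ contains no other point of $E(Y)$.
\end{lem}

\begin{proof}
We may assume that $0\in\Delta$, and replace $E$ by the left side $E'$ of \eqref{eq:limit}. For large $K$, the triangle $E'(\Delta)$ has the orientation of $\Delta$, and its circumdisc lies within distance $2$ of $0$. By \eqref{eq:exp}, a point of $Y$ with $\lvert E'\rvert\leq2$ has a lift of modulus at most $4$. There are finitely many such lifts, and those not in $\Delta$ lie outside the closed circumdisc of $\Delta$. By \eqref{eq:limit}, the same is true after applying $E'$.
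\end{proof}

\section{Flip distances and minimal triangulations}\label{sec:main}

Fix $K$ and $\varphi$ as in Proposition~\ref{prop:cylinder} and Lemma~\ref{lem:delaunay}, and set $C\coloneqq6K$. These choices do not depend on $m$ or $n$. The lower bounds below are trivial for $n\leq C$, so in proving them we assume $n>6K$.

The elements of $Y$ are $a_i\coloneqq i$ and $b_i\coloneqq i+\zeta$ for $i\in\Z$, and $a_{i+K}=i+2\zeta$ in $Y$. The following triples are therefore unit triangles, with the indicated colors:
\begin{align}
\varphi(b_i,a_i,a_{i+1})&=\varphi(b_{i+1},b_i,a_{i+1})=1,\label{eq:plus}\\
\varphi(b_i,a_{i+K-1},a_{i+K})&=\varphi(b_{i+1},b_i,a_{i+K})=-1.\label{eq:minus}
\end{align}
Let $V=\{w_1,\ldots,w_n\}$ consist of the first $n$ terms of the sequence $a_1,b_1,a_2,b_2,\ldots$, and write $\prec$ for this order.

\subsection{The diameter of the flip graph}

\begin{thm}\label{thm:diam}
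For all $m\geq1$ and $n\geq2m+2$,
\[
2\binom{n-m-1}{m}\Bigl(1-\frac{Cm}{n}\Bigr)\leq\diam(n,2m)\leq2\binom{n-m-1}{m}\Bigl(1-\frac{2m+1}{n}\Bigr).
\]
\end{thm}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, place $V$ on the moment curve in the order
\[
\cdots<b_2<b_1<a_1<a_2<\cdots.
\]
Then $\prec$ is nested. Let $c\coloneqq\St\varphi$, formed with respect to $\prec$. By Proposition~\ref{prop:stack}, $c$ is a permitted $2m$-coloring, and $\lvert c\rvert\leq1$.

Our first triangulation is $\cT\coloneqq\cT_\prec$. Here $\Delta_j=\{w_{j-2},w_{j-1},w_j\}$ is one of the triangles \eqref{eq:plus}, and it consists of the three $\prec$-last vertices of every simplex $\Delta_j\cup P$. Hence $c(\cT)=F$.

Our second triangulation is $\cT'\coloneqq\cT_{\prec'}$, where $q=\lceil n/2\rceil$ and $\prec'$ is the nested order
\[
a_1,\ldots,a_K,\ b_1,a_{K+1},\ b_2,a_{K+2},\ \ldots,\ b_{q-K},a_q,\ b_{q-K+1},\ldots,b_{\lfloor n/2\rfloor}.
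\]
Write $\Delta'_j$ for its triangles. Call step $j$ exceptional if $j\leq K+1$ or if it comes after $a_q$ has been placed. There are at most $2K$ exceptional steps, and they contribute at most $2KB$ simplices by Proposition~\ref{prop:placing}.

At any other step, $\Delta'_j$ is one of the triangles \eqref{eq:minus} for some $i$, and its $\prec$-first vertex is $b_i$. The interior of the interval already placed consists of vertices $b_l$ with $l<i$ and vertices $a_l$ with $l\leq i+K-1$. All of them precede $b_i$ in $\prec$, except for $a_{i+1},\ldots,a_{i+K-1}$. Thus $c(\Delta'_j\cup P)=-1$ unless $P$ uses one of the pairs $\{a_l,a_{l+1}\}$ with $i\leq l\leq i+K-2$.

This cannot happen for $m=1$. For $m\geq2$, deleting a prescribed pair shows that at most $\pi_{m-2}(j-5)$ choices of $P$ use it. By \eqref{eq:sum}, the number of simplices affected over all steps is at most
\[
K\sum_{j=5}^{n}\pi_{m-2}(j-5)=K\pi_{m-1}(n-3)=KB.
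\]

In total, all but at most $3KB$ simplices of $\cT'$ have color $-1$, so $c(\cT')\leq-F+6KB$. Lemma~\ref{lem:lower} and \eqref{eq:FB} now give
\[
\dist(\cT,\cT')\geq2F-6KB\geq2F\Bigl(1-\frac{6Km}{n}\Bigr).\qedhere
\]
\end{proof}

\begin{ex}
For $m=2$, the theorem reads
\[
n^2-O(n)\leq\diam(n,4)\leq n^2-12n+46,
\]
whereas the earlier lower bound was $\binom{n-4}{2}$. For $m=1$, the upper bound is $2n-10+12/n$, as in \cite{STT}.
\end{ex}

\subsection{Polytopes without small triangulations}

We use the upper bound theorem~\cite{McM}: a $(2m+1)$-polytope with at most $n$ vertices has at most $2F$ facets. Applied after pulling the vertices, it gives the known fact that every such polytope has a triangulation with at most $2F$ simplices.

\begin{thm}\label{thm:poly}
For all $m\geq1$ and $n\geq2m+2$, there is a simplicial $(2m+1)$-polytope with at most $n$ vertices, every triangulation of which has at least
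\[
2\binom{n-m-1}{m}\Bigl(1-\frac{Cm}{n}\Bigr)
\]
full-dimensional simplices. This holds even if additional vertices are allowed.
\end{thm}

\begin{proof}
We now use $\prec$ as the order of $V$, identify $w_j$ with $j$, and let $c\coloneqq\St\varphi$ for this order. Thus $c$ is a permitted $2m$-coloring with $\lvert c\rvert\leq1$. For a point $p$, write $\hat p=(p,1)$.

Put $q_j\coloneqq(Ew_j,\lvert Ew_j\rvert^2)\in\R^3$. Lemma~\ref{lem:delaunay} says that all other points lie strictly above the plane through a lifted unit triangle, and that $E$ preserves orientations. After a reflection of $\R^3$ if necessary, we therefore have
\begin{equation}\label{eq:incircle}
\sgn\det(\hat q_u,\hat q_x,\hat q_y,\hat q_z)=\varphi(x,y,z)
\end{equation}
for every unit triangle $\{x,y,z\}\subset V$ and every $u\in V$ outside it. Perturb the points $q_j$ into general position, keeping \eqref{eq:incircle}.

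We lift this configuration lexicographically, as in \cite{LW}. For $\eta>0$, set
\[
p_j\coloneqq\bigl(\eta^{(2m-2)j},\ldots,\eta^{2j},\eta^{j},q_j\bigr)\in\R^{2m+1}.
\]
For $j_0<\cdots<j_{2m+1}$, expand $\det(\hat p_{j_0},\ldots,\hat p_{j_{2m+1}})$ along its first $2m-2$ coordinates. By the rearrangement inequality, the diagonal gives the unique term of lowest order in $\eta$. For small $\eta$, this yields
\begin{equation}\label{eq:chirotope}
\sgn\det(\hat p_{j_0},\ldots,\hat p_{j_{2m+1}})=\sgn\det(\hat q_{j_{2m-2}},\ldots,\hat q_{j_{2m+1}})\neq0.
\end{equation}
So the convex hull $Q$ of the points $p_j$ is a simplicial polytope. For a facet $\sigma$, let $\varepsilon(\sigma)$ be the common sign of $\det(\hat p_u,\hat p_\sigma)$ for $u\notin\sigma$, where $\hat p_\sigma$ lists the vertices of $\sigma$ in order. Then $Z\coloneqq\sum_\sigma\varepsilon(\sigma)\sigma$ is a fundamental cycle of $\partial Q$.

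Call a $2m$-simplex $\sigma=P\cup\Delta$ good if $\Delta$ is a unit triangle and $P$ is a union of $m-1$ disjoint pairs preceding all vertices of $\Delta$. Let $u\notin\sigma$. The number of elements of $P$ below $u$ is even, so moving $u$ past them does not change the determinant. By \eqref{eq:chirotope},
\[
\sgn\det(\hat p_u,\hat p_\sigma)=\sgn\det(\hat q_{u'},\hat q_\Delta),\qquad\text{where }u'=\max(P\cup\{u\}).
\]
By \eqref{eq:incircle}, this sign is $\varphi(\Delta)=c(\sigma)$. Hence every good simplex is a facet of $Q$ and contributes $1$ to $c(Z)$.

A unit triangle with first vertex $j$ gives $\pi_{m-1}(j-1)$ good simplices. The triangles \eqref{eq:plus} provide one such triangle for each $j\leq n-2$, which makes $F$ good simplices by \eqref{eq:sum}. The triangles \eqref{eq:minus} provide two for each even $j\leq n-2K+1$. Since $2\pi_{m-1}(j-1)\geq\pi_{m-1}(j-1)+\pi_{m-1}(j-2)$, they give at least
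\[
\sum_{N=0}^{n-2K-1}\pi_{m-1}(N)\geq F-2KB
\]
good simplices. As $Q$ has at most $2F$ facets, at most $2KB$ of them are not good. Therefore
\[
c(Z)\geq(2F-2KB)-2KB\geq2F\Bigl(1-\frac{Cm}{n}\Bigr).
\]

Finally, take a triangulation of $Q$ with $N$ full-dimensional simplices. Send each of its vertices to a vertex of the smallest face of $Q$ containing it. This map has degree one on every facet of $Q$, as in Sperner's lemma. It therefore sends the suitably oriented fundamental chain of the triangulation to a chain $y$ on $V$ with $\partial y=Z$ and $\lVert y\rVert_1\leq N$. Lemma~\ref{lem:lower} gives $N\geq c(Z)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:diam} shows that $2F-\diam(n,2m)$ has order $n^{m-1}$ for fixed $m$, but it does not identify the coefficient, and we have made no attempt to optimize $C$. For $m=1$, the integer part of the upper bound is attained for all $n>12$ by \cite{Pou}. It would be interesting to know whether the upper bound is attained up to $o(n^{m-1})$ for $m\geq2$. This would require two triangulations in which no vertex lies in asymptotically more simplices than the average.
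\end{rem}

\begin{thebibliography}{99}

\bibitem{Deh} P.~Dehornoy, On the rotation distance between binary trees, \emph{Adv. Math.} 223 (2010), 1316--1355.

\bibitem{DLRS} J.~A. De Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Algorithms and Computation in Mathematics 25, Springer, 2010.

\bibitem{DMH} A.~Dimakis and F.~M\"uller-Hoissen, Simplex and polygon equations, \emph{SIGMA} 11 (2015), 042.

\bibitem{Dor} J.~Dorfer, Flip distance between triangulations of convex polygons is NP-complete, preprint, arXiv:2602.22874, 2026.

\bibitem{DEW} P.~Doyle, M.~Ellison, and Z.~Wang, Filling a triangulation of the 2-sphere, preprint, 2023.

\bibitem{ER} P.~H. Edelman and V.~Reiner, The higher Stasheff--Tamari posets, \emph{Mathematika} 43 (1996), 127--154.

\bibitem{KV} M.~M. Kapranov and V.~A. Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results), \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991), 11--27.

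\bibitem{LW} J.~Lawrence and L.~Weinberg, Unions of oriented matroids, \emph{Linear Algebra Appl.} 41 (1981), 183--200.

\bibitem{MT} C.~Mathieu and W.~P. Thurston, Rotation distance using flows, unpublished manuscript, 1992.

\bibitem{McM} P.~McMullen, The maximum numbers of faces of a convex polytope, \emph{Mathematika} 17 (1970), 179--184.

\bibitem{MM} S.~M. Mihalache and T.~Mochida, Cohomology for solutions of polygon equations, preprint, arXiv:2608.17263, 2026.

\bibitem{Pou} L.~Pournin, The diameter of associahedra, \emph{Adv. Math.} 259 (2014), 13--42.

\bibitem{Ram} J.~Rambau, Triangulations of cyclic polytopes and higher Bruhat orders, \emph{Mathematika} 44 (1997), 162--194.

\bibitem{RR} J.~Rambau and V.~Reiner, A survey of the higher Stasheff--Tamari orders, in \emph{Associahedra, Tamari Lattices and Related Structures}, Progr. Math. 299, Birkh\"auser, 2012, 351--390.

\bibitem{STT} D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston, Rotation distance, triangulations, and hyperbolic geometry, \emph{J. Amer. Math. Soc.} 1 (1988), 647--681.

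\bibitem{Zag} D.~Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
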